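# A short proof that the supercritical percolated hypercube has a cycle of linear length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastos recently proved that, for small fixed $\varepsilon>0$ and $p=(1+\varepsilon)/d$, the percolated hypercube $Q^d_p$ contains with high probability a cycle of length at least $C\varepsilon^2 2^d$, where $C>0$ is an absolute constant. We give a short proof using two depth-first searches. The only result on percolation that it needs is the classical theorem on the size of the giant component. The proof gives an explicit bound throughout the supercritical phase, equal to $(\varepsilon^2/6+O(\varepsilon^3))2^d$ for small $\varepsilon$.

## 1. Introduction

The hypercube $Q^d$ has vertex set $\{0,1\}^d$, and two vertices are adjacent if they differ in exactly one coordinate. Declare each edge *open* independently with probability $p$, and let $Q^d_p$ be the graph of open edges. We write *whp* for "with probability tending to 1 as $d\to\infty$".

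### Previous results

Ajtai, Komlós and Szemerédi [1] and Bollobás, Kohayakawa and Łuczak [7] showed that, for $p=c/d$ with $c>1$ fixed, $Q^d_p$ whp has a unique giant component. It was a long-standing conjecture that it also has a cycle of length $\Omega(2^d)$.

Diskin, Erde, Kang and Krivelevich [8] found a cycle of length $\Omega(2^d/(d\log d))$. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev [3] found a cycle of length $(1-\delta)2^d$ when $c$ is large in terms of $\delta$. Anastos [2, Theorem 1] then proved the conjecture in the following sharp form: there is an absolute constant $C>0$ such that, for every sufficiently small $\varepsilon>0$, whp $Q^d_{(1+\varepsilon)/d}$ has a cycle of length at least $C\varepsilon^22^d$.

To our knowledge, the proof in [2] is the only one so far. It has three parts:

- upper and lower expansion estimates for connected subsets of the 2-core, proved by enumerating special classes of trees;
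- a cycle-packing theorem for graphs satisfying such estimates;
- a procedure that joins paths over many rounds, through the giant components of a sequence of subcubes.

The last part relies on an expansion theorem for the giant component due to Anastos, Diskin, Lichev and Zhukovskii [4].

### The result

For $c>1$, define $\theta=\theta(c)\in(0,1)$ and $\gamma=\gamma(c)$ by
$$1-\theta=e^{-c\theta},\qquad \gamma=1-\frac1c-\frac\theta2 .$$

**Theorem 1.** *Fix $c>1$ and suppose that $pd\to c$. Then $\gamma>0$, and whp $Q^d_p$ contains a cycle of length at least $(\gamma/2-o(1))2^d$.*

*In particular, if $0<\varepsilon\le1$ is fixed and $p=(1+\varepsilon)/d$, then whp $Q^d_p$ contains a cycle of length at least $\varepsilon^22^d/200$.*

The second statement is the main theorem of [2] at full strength. What is new is the proof, together with the explicit constant. The proof has two steps.

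1. **Finding paths (Section 3).** Run a depth-first search on the giant component of one half of the cube. Counting the edges that the search never tests shows that a $\gamma$ fraction of the vertices of this half have very many descendants. These vertices split into very few paths.
2. **Joining paths (Section 4).** Any two large subsets of the cube are joined by many disjoint short paths. Enough of these are open in the other half of the cube for a second depth-first search to join almost all our paths into a cycle.

We use neither the 2-core nor any expansion property of $Q^d_p$, and the joining takes a single round. No result of [2], [3] or [4] is used. For completeness, Section 6 gives a short proof that the order $\varepsilon^22^d$ is optimal. In [2] this is deduced from an asymptotic formula for the size of the 2-core, which we do not need and do not reprove.

### Sources of the ideas

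The plan of finding many disjoint paths and then joining their end segments through reserved vertices comes from [2, 3]. We analyse depth-first search through its sequence of tests, as Krivelevich and Sudakov [11] do. Counting untested edges is an idea of Krivelevich and Samotij [10] and of Riordan [13], who also classifies vertices by their number of descendants. Playing many disjoint short paths against a union bound over families of large pieces goes back to [1]. The second search adapts an argument of Ben-Eliezer, Krivelevich and Sudakov [5].

## 2. Notation and standard facts

Throughout, $n=2^d$, the constant $c>1$ is fixed, $pd\to c$, and $d$ is large. Logarithms without a subscript are natural. Distances are measured in $Q^d$, and *disjoint* means vertex-disjoint.

**Fact A (giant component [1, 7]).** *Whp the largest component of $Q^d_p$ has $(\theta+o(1))n$ vertices, and every other component has $o(n)$ vertices.*

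This is usually stated for $p=c/d$. The case $pd\to c$ follows by sandwiching $Q_p^d$ between $Q^d_{(c-\eta)/d}$ and $Q^d_{(c+\eta)/d}$ and letting $\eta\to0$, since $\theta(\cdot)$ is continuous.

**Fact B (Harper [9]).** *Every set $A\subseteq\{0,1\}^d$ spans at most $\frac12|A|\log_2|A|$ edges of $Q^d$.*

**Fact C (concentration; see [12]).**

(i) *Let $f$ be a function of $t$ independent random variables that changes by at most 1 when one variable is changed. Then, for $x\ge0$, each of the events $f\ge\mathbb Ef+x$ and $f\le \mathbb Ef-x$ has probability at most $e^{-2x^2/t}$.*

(ii) *A sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.*

## 3. Finding paths

Let $L$ be the set of vertices lying in components of $Q^d_p$ with at least $\theta n/4$ vertices. By Fact A, whp $L$ is a single component and $|L|=(\theta+o(1))n$. Let $\deg_L(v)$ be the number of edges of $Q^d$, open or not, from $v$ to $L$. We first check that $L$ is evenly spread.

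**Lemma 2.** *Whp $\sum_{v}|\deg_L(v)-\theta d|=o(dn)$.*

*Proof.* Let $X_u$ be the indicator of $u\in L$. By Fact A and symmetry, $\mathbb EX_u=\theta+o(1)$.

Given $u\ne w$, split $Q^d$ into two half-cubes along a coordinate in which $u$ and $w$ differ. Let $X_u'$ be the indicator that the open component of $u$ within its own half has at least $\theta n/4$ vertices, and define $X'_w$ likewise. Then $X_u'\le X_u$, and Fact A in dimension $d-1$ gives $\mathbb EX'_u=\theta+o(1)$. Hence $\Pr(X_u\ne X_u')=o(1)$, and the same holds for $w$. Since $X'_u$ and $X'_w$ are independent, $\mathbb E X_uX_w=\theta^2+o(1)$, uniformly over $u\neq w$.

Summing over pairs of neighbours $u,w$ of a vertex $v$ gives
$$\mathbb E(\deg_L(v)-\theta d)^2=\sum_{u,w}\mathbb E(X_u-\theta)(X_w-\theta)\le d+o(d^2).$$
Thus $\mathbb E|\deg_L(v)-\theta d|=o(d)$. Sum over $v$ and apply Markov's inequality. ∎

**Lemma 3.** *Let $s=s(d)$ be a positive integer with $\log s=o(d)$. Whp $Q^d_p$ contains disjoint paths, each with exactly $s$ vertices, that together cover at least $(\gamma-o(1))n$ vertices.*

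*Proof.* Fix an ordering of the edges of $Q^d$. Depth-first search from a root keeps a stack, which initially contains only the root. Until the stack is empty, it repeats the following step.

> If some untested edge of $Q^d$ joins the top vertex of the stack to a vertex not yet reached, *test* the first such edge, and if it is open push its other end onto the stack. If there is no such edge, remove the top vertex from the stack.

The open tested edges form a rooted spanning tree of the component of the root.

**Many edges are untested.** No edge is tested twice. So, for a fixed root, the outcomes of the successive tests are independent Bernoulli($p$) trials. Extend this sequence by further independent trials once the search has ended. By Fact C(i), with probability at least
$$1-dn^2\exp(-2n^{1/3}/d)=1-o(1),$$
for every root and every $t\le dn$ the first $t$ trials contain at least $pt-n^{2/3}$ successes. Assume that this holds, along with the conclusions of Fact A and Lemma 2. The rest of the proof is deterministic.

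Run the search from a root in $L$, and let $T$ be the resulting spanning tree of $L$. Exactly $|L|-1$ tests succeed, so the number of tested edges is at most
$$\frac{|L|+n^{2/3}}p=\Big(\frac\theta c+o(1)\Big)dn .$$
By Lemma 2, the number of edges of $Q^d$ with at least one end in $L$ is
$$d|L|-\frac12\sum_{v\in L}\deg_L(v)=\Big(\theta-\frac{\theta^2}2+o(1)\Big)dn .$$
Subtracting, the set $R$ of untested edges with at least one end in $L$ satisfies
$$|R|\ge(\theta\gamma-o(1))dn. \tag{1}$$

Every edge of $R$ joins a vertex of $T$ to one of its descendants. Indeed, let $uv\in R$, where $u$ is the end reached first. When $u$ left the stack, $v$ had been reached, since otherwise $uv$ would have been tested. So $v$ was reached while $u$ was on the stack, and is a descendant of $u$.

**Many vertices are heavy.** Call a vertex of $T$ *heavy* if it has at least $sd$ descendants, counting itself. Let $H$ be the set of heavy vertices. Every ancestor of a heavy vertex is heavy. Each component of $T-H$ therefore consists of a non-heavy vertex and all its descendants, and so has fewer than $sd$ vertices.

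Let $uv\in R$, with $v$ a descendant of $u$. If $u\notin H$, then $u$ and $v$ lie in the same component of $T-H$. By Fact B, there are at most $\frac12n\log_2(sd)=o(dn)$ such edges. Every other edge of $R$ joins a vertex of $H$ to a vertex of $L$. By Lemma 2,
$$|R|\le\sum_{u\in H}\deg_L(u)+o(dn)=\theta d|H|+o(dn).$$
Together with (1), this gives $|H|\ge(\gamma-o(1))n$.

**The heavy vertices form few paths.** For each heavy vertex that has a heavy child, select the edge to one such child. The selected edges partition $H$ into paths, each ending at a heavy vertex with no heavy child. None of these end vertices is an ancestor of another, so their sets of descendants are disjoint. Hence there are at most $n/(sd)$ paths.

Cut each path into pieces with $s$ vertices, discarding a remainder of fewer than $s$ vertices. At most $n/d$ vertices are discarded in total. ∎

## 4. Joining paths

View $Q^{d+1}$ as a *lower* and an *upper* copy of $Q^d$, with each lower vertex $x$ joined to its upper copy $x'$. We keep the notation $n=2^d$ and set
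$$h=\big\lceil \exp(d^{2/3})\big\rceil,\qquad s=dh .$$

**Lemma 4.** *Let $\mathcal P$ be a fixed family of $k$ disjoint $s$-vertex paths in the lower cube, with $ks>10n/d$. Let each edge of $Q^{d+1}$ outside the lower cube be open independently with probability $p\ge1/d$. Then, with probability $1-o(1)$ uniformly in $\mathcal P$, the open edges together with the paths of $\mathcal P$ contain a cycle of length at least $ks-10n/d$.*

*Proof.* Orient each path of $\mathcal P$. Call its first $h$ vertices its *entrance* and its last $h$ vertices its *exit*.

A *link* is a path in $Q^{d+1}$ of the form $x_0\,x_0'\,x_1'\cdots x_j'\,x_j$ with $1\le j\le d-3$. Thus a link has at most $d$ vertices, uses no edge of the lower cube, and meets the lower cube only in its two ends. A link *from $P$ to $P'$* starts in the exit of $P$ and ends in the entrance of $P'$. A link from one subfamily of $\mathcal P$ to another is a link from a member of the first to a member of the second.

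Put $m=\lceil n/(ds)\rceil$. Then $mh\ge n/d^2$ and $ms\le 2n/d$. In particular, $k>4m$.

**Claim.** *Whp, for every two disjoint subfamilies $\mathcal A,\mathcal B\subseteq\mathcal P$ of size $m$, there are more than $dk$ disjoint open links from $\mathcal A$ to $\mathcal B$.*

*Proof of the claim.* Fix $\mathcal A$ and $\mathcal B$. Let $A$ be the union of the exits in $\mathcal A$, and $B$ the union of the entrances in $\mathcal B$. These sets are disjoint, and each has at least $n/d^2$ vertices. Let $r=\lceil3\sqrt{d\log d}\,\rceil$.

Let $f$ be the distance from a uniformly random vertex of the lower cube to $B$. Applying Fact C(i) to the $d$ coordinates of this vertex gives
$$d^{-2}\le\Pr(f=0)\le \exp\big(-2(\mathbb Ef)^2/d\big),$$
so $\mathbb Ef\le\sqrt{d\log d}$. A second application gives $\Pr(f>r)\le d^{-8}$. Hence at least $n/(2d^2)$ vertices of $A$ are within distance $r$ of $B$.

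A ball of radius $2r$ has at most $(d+1)^{2r}$ vertices. We can therefore greedily choose at least $n/\big(2d^2(d+1)^{2r}\big)$ of these vertices at pairwise distances greater than $2r$. From each chosen vertex $x_0$, take a shortest path $x_0x_1\cdots x_j$ to $B$ in the lower cube. These paths have length at most $r$, so they are disjoint, and so are the corresponding links $x_0x_0'\cdots x_j'x_j$.

The links are open independently, each with probability at least $d^{-r-2}$. The expected number of open ones is thus at least
$$\frac{n\,d^{-r-2}}{2d^2(d+1)^{2r}}\ \ge\ nd^{-4r}=:\mu .$$
Since $r\log d=o(d^{2/3})$, we have $\mu\to\infty$ and $dk\le n/h=o(\mu)$. By Fact C(ii), the probability that at most $dk$ of the links are open is at most $e^{-\mu/8}$. There are at most $3^k$ pairs $(\mathcal A,\mathcal B)$, and $3^ke^{-\mu/8}\le 3^{n/h}e^{-\mu/8}=o(1)$. This proves the claim.

Assume that the conclusion of the claim holds. We run a depth-first search on $\mathcal P$. It maintains a partition of $\mathcal P$ into a family $\mathcal U$ of unvisited paths, a stack, and a family $\mathcal F$ of finished paths. It also maintains a growing set of *used* links. Initially $\mathcal U=\mathcal P$ and no link is used. While $|\mathcal U|>|\mathcal F|$, perform the first applicable step below.

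1. If the stack is empty, move any path from $\mathcal U$ onto it.
2. If some open link from the top path of the stack to a path $P\in\mathcal U$ is disjoint from all used links, declare one such link used and move its path $P$ onto the stack.
3. Otherwise, move the top path of the stack to $\mathcal F$.

Each step decreases $|\mathcal U|-|\mathcal F|$ by one, so the search stops with $|\mathcal U|=|\mathcal F|$. At that point at most $k$ links are used, and they cover at most $dk$ vertices. The claim therefore gives:

$(*)$ For every two disjoint subfamilies $\mathcal A,\mathcal B\subseteq\mathcal P$ of size $m$, some open link from $\mathcal A$ to $\mathcal B$ is disjoint from all used links.

There is no such link from $\mathcal F$ to $\mathcal U$, since it would have been available in step 2 at the moment its starting path was moved to $\mathcal F$. Hence $|\mathcal U|=|\mathcal F|<m$.

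The stack, read from the bottom, is therefore a sequence $P_1,\dots,P_t$ with $t>k-2m>2m$. For each $i<t$ there is a used link from $P_i$ to $P_{i+1}$. Apply $(*)$ to the last $m$ and the first $m$ paths of the stack. This gives an open link from some $P_b$ with $b>t-m$ to some $P_a$ with $a\le m$, disjoint from all used links.

Traverse $P_a,P_{a+1},\dots,P_b$ in order, passing between consecutive paths along the used links, and return to $P_a$ along the new link. The links are disjoint and their inner vertices lie in the upper cube, so this is a cycle. It visits at least $k-4m$ paths, and contains all vertices of each that lie between its entrance and its exit. Its length is at least
$$(k-4m)(s-2h)\ \ge\ ks-4ms-2kh\ \ge\ ks-10n/d,$$
where we used $ms\le2n/d$ and $kh=ks/d\le n/d$. ∎

## 5. Proof of Theorem 1

We first estimate $\gamma$. The equation defining $\theta$ gives
$$c=\frac{-\log(1-\theta)}{\theta}=\sum_{j\ge0}\frac{\theta^j}{j+1}. \tag{2}$$
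Therefore
$$c\gamma=c\Big(1-\frac\theta2\Big)-1=\sum_{j\ge2}\Big(\frac1{j+1}-\frac1{2j}\Big)\theta^j\ \ge\ \frac{\theta^2}{12}. \tag{3}$$
In particular $\gamma>0$.

It is convenient to find the cycle in dimension $d+1$. If $p(d+1)\to c$, then $pd\to c$, and $p\ge1/d$ for large $d$. Reveal the edges of the lower cube. By Lemma 3, with $s$ as in Section 4, whp it contains disjoint open $s$-vertex paths covering at least $(\gamma-o(1))n$ vertices. Condition on the lower cube and fix such a family. The remaining edges are independent of those revealed, so by Lemma 4 whp there is an open cycle of length at least
$$(\gamma-o(1))n-10n/d=(\gamma/2-o(1))2^{d+1}.$$
This proves the first statement.

Now let $c=1+\varepsilon$ with $0<\varepsilon\le1$. By (2), $c\le1/(1-\theta)$, so $\theta\ge\varepsilon/c$. By (3),
$$\frac\gamma2\ge\frac{\varepsilon^2}{24c^3}\ge\frac{\varepsilon^2}{192}>\frac{\varepsilon^2}{200},$$
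which proves the second statement. ∎

As $\varepsilon\to0$, equation (2) gives $\theta=2\varepsilon+O(\varepsilon^2)$. The series in (3) then gives $\gamma/2=\varepsilon^2/6+O(\varepsilon^3)$, as stated in the abstract.

## 6. The order $\varepsilon^2 2^d$ is optimal

This section is not needed for Theorem 1. By (2), $\theta\le2\varepsilon$ when $c=1+\varepsilon$. So Theorem 1 and the following standard argument show that, for fixed $0<\varepsilon\le1$, the longest cycle whp has length $\Theta(\varepsilon^22^d)$, with absolute implied constants.

**Proposition 5.** *Whp every cycle of $Q^d_p$ has length at most $(\theta^2+o(1))n$.*

*Proof.* Fix a positive integer $K$. Let $Y$ count the vertices that are the midpoint of an open path with $2K$ edges. Every cycle of $Q^d_p$ has length at most $\max\{2K,Y\}$.

Let $\theta_K$ be the probability that a Poisson($c$) branching process has more than $K$ individuals in total, so that $\theta_K\to\theta$ as $K\to\infty$. The size of the component of a vertex $v$ is stochastically dominated by the total size of a Binomial($d,p$) branching process. Hence an open path with $K$ edges starts at $v$ with probability at most $\theta_K+o(1)$.

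The van den Berg–Kesten inequality [6] states that the probability that two increasing events occur on disjoint sets of edges is at most the product of their probabilities. It gives $\mathbb EY\le(\theta_K^2+o(1))n$.

The events counted by $Y$ are independent for vertices at distance greater than $2K$, so $\operatorname{Var}Y\le n(d+1)^{2K}=o(n^2)$. By Chebyshev's inequality, whp $Y\le(\theta_K^2+o(1))n$. As $K$ is arbitrary, the proposition follows. ∎
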